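\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A complete invariant for plane embeddings]{A complete invariant\\for plane embeddings of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two embeddings of a continuum $X$ in the plane differ by an orientation-preserving homeomorphism of the plane if and only if they induce homotopic direction maps $X\times X\sm\Delta\to\Sp^1$. Thus one cohomology class classifies plane embeddings, with no local connectedness or other assumption on $X$. The ambient homeomorphism is constructed canonically, which extends the isotopy extension theorem of Oversteegen and Tymchatyn to families over simply connected parameter spaces. As corollaries, equivalence of embeddings of a non-separating continuum is a local property, every plane continuum has either countably many or continuum many inequivalent embeddings, and every locally connected plane continuum is micro-unknotted, as asked by Ancel.
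\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two embeddings $\Phi_1,\Phi_2$ of a continuum $X$ in the plane are \emph{equivalent} if $\Phi_2=H\circ\Phi_1$ for some homeomorphism $H$ of the plane. Deciding when this happens is one of the oldest problems of plane topology. By the Schoenflies theorem, an arc or a circle has only one embedding up to equivalence. In 1941, MacLane and Adkisson \cite{maclane-adkisson} settled the locally connected case, in terms of the orientations of simple triods.

Without local connectedness the picture is much richer. Ammerlaan, Anu\v{s}i\'c and Hoehn \cite{AAH} recently solved the Nadler-Quinn problem, by showing that any given point of an arc-like continuum is accessible in some plane embedding. They deduced that an arc-like continuum with a non-degenerate indecomposable subcontinuum has uncountably many inequivalent embeddings. Other large families of embeddings appear in \cite{ABC,AH,ozbolt}. These works tell embeddings apart by their accessible points and prime ends. Showing that two embeddings are equivalent is a problem of a different kind. It is the one raised by Burgess, who asked which plane continua have only one embedding, and it underlies the question of Lewis whether every hereditarily indecomposable plane continuum has continuum many (see \cite{lewis,pearl}).

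The purpose of this paper is to give a complete invariant. Let
\[ X^{[2]}=\{(x,y)\in X\times X: x\neq y\}. \]
An embedding $\Phi\colon X\to\R^2=\C$ has a \emph{direction map}
\[ X^{[2]}\to\Sp^1,\qquad (x,y)\mapsto\frac{\Phi(x)-\Phi(y)}{|\Phi(x)-\Phi(y)|}. \]
We call its homotopy class the \emph{direction class} of $\Phi$, and denote it by $\omega(\Phi)$. It is an element of the \v{C}ech cohomology group $\check H^1(X^{[2]};\Z)$, which depends only on $X$.

\begin{thm}[Main Theorem]
\label{thm:main}
Let $\Phi_1,\Phi_2$ be embeddings of a continuum $X$ in the plane. There is an orientation-preserving homeomorphism $H$ of the plane with $\Phi_2=H\circ\Phi_1$ if and only if $\omega(\Phi_1)=\omega(\Phi_2)$. Consequently, $\Phi_1$ and $\Phi_2$ are equivalent if and only if $\omega(\Phi_1)=\pm\omega(\Phi_2)$.
\end{thm}

In other words, an embedding $h$ of a continuum $X\subset\C$ in $\C$ extends to an orientation-preserving homeomorphism exactly when the difference quotient
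\[ \frac{h(x)-h(y)}{x-y} \]
has a continuous logarithm on $X^{[2]}$. The continuum may be indecomposable, may have interior, and may have infinitely many complementary domains. All that is needed to recover its position in the plane is carried by pairs of its points.

The extension we construct is canonical, and this yields the following.

\begin{thm}
\label{thm:families}
Let $X\subset\C$ be a continuum, and let $P$ be a simply connected, locally path-connected metric space. Let $h_p\colon X\to\C$, $p\in P$, be a continuous family of embeddings in which $h_{p_0}$ is the inclusion. Then the $h_p$ extend to a continuous family of homeomorphisms $H_p$ of the sphere, with $H_{p_0}$ the identity.
\end{thm}

Further consequences are given in Section~\ref{sec:discussion}. They include a local-to-global principle for extending embeddings, a dichotomy for the number of embeddings, and an affirmative answer to a question of Ancel. Theorem~\ref{thm:main} does not say which cohomology classes come from embeddings. It therefore reduces the questions of Burgess and Lewis to that realization problem, but does not settle them.

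\subsection{Earlier work}
\label{sec:earlier}

Direction maps are a classical tool for polyhedra. They classify embeddings in the metastable range, by the theorems of Haefliger and Weber \cite{weber}, and were used for graphs in the plane by Wu \cite{wu}. On the side of existence, Skopenkov \cite{skopenkov} showed that an antisymmetric map $X^{[2]}\to\Sp^1$ suffices for planarity of a locally connected continuum, but not of the $3$-adic solenoid. Theorem~\ref{thm:main} shows that on the side of uniqueness there are no exceptions. To our knowledge, this was known before only for locally connected continua.

The closest results for arbitrary continua are the following two. Oversteegen and Tymchatyn \cite{OT} proved that every isotopy of a plane continuum extends to an ambient isotopy. In its spherical form, this is the case $P=[0,1]$ of Theorem~\ref{thm:families}. Oversteegen and Valkenburg \cite{OV} characterized the extendable embeddings in terms of the conformal structure of the complementary domains. We follow the general plan of these papers: match the ways of approaching the continuum from its complement, control small crosscuts, and extend by hyperbolic geometry. The use of the exponential covering to follow accessible points and crosscuts is an idea of \cite{OT}, and lies behind Lemmas~\ref{lem:accessible} and \ref{lem:straighten}.

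In our setting there is no isotopy along which a domain or an accessible point can be followed. A logarithm of the difference quotient only carries a complementary domain to an integer combination of domains, and likewise for the ways of approaching a point. The main new step is to show that each such combination consists of a single term.

\subsection{Overview of paper}
\label{sec:overview}

Section~\ref{sec:tools} collects the classical results we use. In Section~\ref{sec:domains} we match the complementary domains of the two embedded continua, and in Section~\ref{sec:accesses} we match their accesses. In Section~\ref{sec:short} we show that accesses joined by a short path are matched with accesses joined by a short path. Theorems~\ref{thm:main} and \ref{thm:families} are proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion} contains corollaries and questions.

\subsection{Preliminaries}
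\label{sec:prelim}

Maps are continuous, and a \emph{continuum} is a non-empty compact connected metric space. Our results are trivial for a single point, so all continua are assumed non-degenerate. We write $\Sp^2=\C\cup\{\infty\}$, $\D$ for the open unit disk, and $B(p,r)$ for the open Euclidean disk with center $p$ and radius $r$. A \emph{domain} of a continuum $X\subset\C$ is a component of $\Sp^2\sm X$. Each domain is conformally equivalent to $\D$, and its boundary is a continuum.

An \emph{argument} of a map $f\colon Z\to\C\sm\{0\}$ is a map $u\colon Z\to\R$ with $f=|f|e^{iu}$. Two arguments of $f$ differ by a locally constant function with values in $2\pi\Z$. Two maps into $\Sp^1$ are homotopic if and only if their quotient has an argument. If $Z$ is metric, an argument of $f$ on a closed subset extends to an argument on a neighborhood of that subset, by the Tietze theorem.

\begin{defn}
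Let $X\subset\C$ and let $h\colon X\to\C$ be an embedding. A \emph{twist function} for $h$ is an argument $L\colon X^{[2]}\to\R$ of $(h(x)-h(y))/(x-y)$ such that $L(x,y)=L(y,x)$.
\end{defn}

If $L$ is any argument of the difference quotient, then $\min\{L(x,y),L(y,x)\}$ is a twist function. So $h$ has a twist function if and only if it has the same direction class as the inclusion. If $L$ is a twist function for $h$, then $-L$, transferred to $h(X)$, is a twist function for $h^{-1}$.

\section{Arguments, accesses and harmonic measure}
\label{sec:tools}

Results quoted from the literature are labelled with letters.

\begin{thmalph}[Borsuk, Eilenberg; see \cite{eilenberg}]
\label{thm:eilenberg}
Let $E\subset\Sp^2$ be compact.
\begin{enumerate}
\item Points $w_1,w_2\in\C\sm E$ lie in the same component of $\Sp^2\sm E$ if and only if $(z-w_1)/(z-w_2)$ has an argument on $E$. If $E\subset\C$, then $w\in\C\sm E$ lies in the unbounded component if and only if $z-w$ has an argument on $E$.
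\item If $E\subset\C$ and $f\colon E\to\C\sm\{0\}$ is a map, there are finitely many points $w_i$, in distinct bounded components of $\C\sm E$, and integers $n_i$, such that $f(z)\prod_i(z-w_i)^{-n_i}$ has an argument on $E$.
\end{enumerate}
\end{thmalph}

\begin{thmalph}[\cite{KZ}; {\cite[Chapter~VI, (3.1)]{whyburn}}]
\label{thm:cut}
Let $Z\subset\C$ be a continuum.
\begin{enumerate}
\item For all but countably many $a\in Z$, the set $Z\sm\{a\}$ has at most two components.
\item If $Z=K_1\cup K_2$ for continua with $K_1\cap K_2=\{a\}$, and $a_j\in K_j\sm\{a\}$, then some simple closed curve $J$ with $J\cap Z=\{a\}$ separates $a_1$ from $a_2$.
\end{enumerate}
\end{thmalph}

Let $U$ be a domain of a continuum and $\varphi\colon\D\to U$ a conformal isomorphism. An \emph{access} of $U$ is a point $\zeta\in\partial\D$ at which $\varphi$ has a radial limit, and this limit is the \emph{foot} of $\zeta$. Changing $\varphi$ only relabels the accesses by a M\"obius transformation. An \emph{end-cut} is a map $\gamma\colon[0,1)\to U$ which converges to a point of $\partial U$.

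\begin{thmalph}[see {\cite[Chapters~1 and 2]{pommerenke}}]
\label{thm:boundary}
\begin{enumerate}
\item If an end-cut $\gamma$ converges to $a$, then $\varphi^{-1}\circ\gamma$ converges to an access with foot $a$.
\item If two end-cuts determine the same access, then arbitrarily late points of them can be joined by paths in $U$ lying arbitrarily close to its foot.
\item Almost every point of $\partial\D$ is an access, and the accesses with any given foot form a set of measure zero.
\end{enumerate}
\end{thmalph}

The feet of accesses are dense in $\partial U$, since they include the points of $\partial U$ nearest to points of $U$. By conformal invariance, Brownian motion started at $\varphi(0)$ and stopped on $\partial U$ is almost surely an end-cut, and the access it determines is uniformly distributed on $\partial\D$.

\begin{thmalph}[Beurling, see {\cite[Chapter~III]{GM}}; \cite{FRW}]
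\label{thm:beurling}
There are constants $C,c>0$ with the following properties.
\begin{enumerate}
\item Let a continuum $X$ meet both boundary circles of the annulus $\{r<|z-p|<R\}$. Brownian motion on $\Sp^2$, started in one component of the complement of the annulus, reaches the other before hitting $X$ with probability at most $C(r/R)^{1/2}$.
\item Let $\gamma$ be a path in $\D$ whose ends converge, at least one of them to a point of $\partial\D$. Brownian motion started at $0$ hits $\gamma$ before leaving $\D$ with probability at least $c\diam\gamma$.
\end{enumerate}
\end{thmalph}

\begin{thmalph}[Douady and Earle \cite{DE}]
\label{thm:DE}
To each orientation-preserving homeomorphism $g$ of $\partial\D$ one can assign an orientation-preserving homeomorphism $E(g)$ of $\D$ so that:
\begin{enumerate}
\item $E(\mathrm{id})=\mathrm{id}$, and $E(\mu\circ g\circ\nu)=\mu\circ E(g)\circ\nu$ for conformal automorphisms $\mu,\nu$ of $\D$;
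\item $E(g)(0)=0$ if and only if $\int_{\partial\D}g(\zeta)\,|d\zeta|=0$; and
\item if $g_k\to g$ uniformly, then $E(g_k)\to E(g)$ uniformly on compact sets.
\end{enumerate}
\end{thmalph}

We add two simple lemmas. The first gives the easy direction of Theorem~\ref{thm:main}.

\begin{lem}
\label{lem:necessity}
Let $V$ be an open disk or $\C$. Every orientation-preserving embedding $G\colon V\to\C$ has a twist function.
\end{lem}

\begin{proof}
The fundamental group of $V^{[2]}$ is generated by a loop in which $y$ is fixed and $x$ runs once around a small circle centered at $y$. Along this loop, $G(x)-G(y)$ and $x-y$ have the same winding number about $0$. So their quotient has an argument.
\end{proof}

\begin{lem}
\label{lem:accessible}
Let $Z\subset\C$ be compact, $b\in Z$ and $w\in\C\sm Z$. If $(z-b)/(z-w)$ has an argument on $Z\sm\{b\}$, then there is an arc in $\Sp^2$ from $w$ to $b$ which meets $Z$ only at $b$.
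\end{lem}

\begin{proof}
The map $(z-b)/(z-w)$ carries $\Sp^2\sm\{b,w\}$ homeomorphically onto $\C\sm\{0\}$. It carries $Z\sm\{b\}$ onto a closed subset $F$ of $\C\sm\{0\}$ on which the identity has an argument $u$. Extend $u$ continuously to $\C\sm\{0\}$. The map $z\mapsto e^{-iu(z)}z/|z|$ equals $1$ on $F$ and has degree one on the unit circle. Approximate it uniformly by a smooth map into $\Sp^1$, and let $M$ be the preimage of a regular value near $-1$.

Then $M$ is a properly embedded $1$-manifold in $\C\sm\{0\}$, disjoint from $F$, whose intersection number with the unit circle is $\pm1$. Only finitely many components of $M$ meet the unit circle. Those which are circles, or lines with both ends at $0$ or both at $\infty$, contribute zero. So some component runs from $0$ to $\infty$, and the closure of its preimage is the required arc.
\end{proof}

\section{Matching complementary domains}
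\label{sec:domains}

In Sections~\ref{sec:domains}--\ref{sec:short}, we fix a continuum $X\subset\C$ and an embedding $h\colon X\to\C$ with a twist function $L$, and we write $Y=h(X)$.

\begin{defn}
A domain $U$ of $X$ and a domain $U'$ of $Y$ are \emph{matched} if, for $w\in U\cap\C$ and $w'\in U'\cap\C$, the function $(h(x)-w')/(x-w)$ has an argument on $X$.
\end{defn}

By Theorem~\ref{thm:eilenberg}(1), this does not depend on $w$ and $w'$, each domain is matched with at most one other, and the two unbounded domains are matched.

\begin{prop}
\label{prop:domains}
Matching is a bijection between the domains of $X$ and the domains of $Y$.
\end{prop}

The idea of the proof is to look at the chords which pass through a point $w\notin X$. They stay away from the diagonal, so the twist function controls them even when their endpoints are only near $X$.

\begin{proof}
By symmetry, it suffices to find a match for a bounded domain $U$ of $X$. Let $w\in U$. Extend $h^{-1}$ to a map $k\colon\C\to\C$. By Theorem~\ref{thm:eilenberg}(2), there are points $w_i$ in distinct bounded domains of $Y$, and integers $n_i$, such that
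\begin{equation}
\label{eq:product}
(k(y)-w)\prod_i(y-w_i)^{-n_i}
\end{equation}
has an argument on $Y$. The $n_i$ are not all zero, since $x-w$ has no argument on $X$. We must show that one $n_i$ equals $1$ and the others vanish.

Choose a compact neighborhood $N$ of $Y$, avoiding $k^{-1}(w)$ and the $w_i$, on which \eqref{eq:product} has an argument. For compact $A\subseteq N$, let
\[ \mathrm{Ch}(A)=\Big\{(y_1,y_2)\in A\times A:\ \frac{k(y_1)-w}{k(y_2)-w}\text{ is a negative real number}\Big\}. \]
This set is compact and misses the diagonal. On it, consider the nowhere vanishing function
\[ q(y_1,y_2)=\frac{y_1-y_2}{k(y_1)-w}. \]
On $\mathrm{Ch}(Y)$, the number $k(y_1)-w$ is a positive multiple of $k(y_1)-k(y_2)$, so $L(k(y_1),k(y_2))$ is an argument of $q$. This argument extends to a neighborhood of $\mathrm{Ch}(Y)$ in $\mathrm{Ch}(N)$. By compactness, after shrinking $N$ we may assume that $q$ has an argument on all of $\mathrm{Ch}(N)$.

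\begin{claim}
\label{claim:chords}
Let $\gamma\colon\R/\Z\to N$ be a positively oriented simple closed curve. Then the winding number $m$ of $k\circ\gamma$ about $w$ is $0$ or $1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:chords}]
Suppose $m\neq0$. Let $\tau\colon\R\to\R$ be an argument of $k(\gamma(s))-w$, so that $\tau(s+1)=\tau(s)+2\pi m$. Let $\mathbb{A}$ be the closed annulus obtained from the strip $\{s\leq t\leq s+1\}$ by identifying $(s,t)$ with $(s+1,t+1)$. The function $\tau(t)-\tau(s)$ is well defined on $\mathbb{A}$. It equals $0$ on one boundary circle and $2\pi m$ on the other. So the set $S$ on which it equals $\pi m/|m|$ is a compact subset of the interior of $\mathbb{A}$ which separates the boundary circles.

The function
\[ Q(s,t)=\frac{\gamma(s)-\gamma(t)}{k(\gamma(s))-w} \]
does not vanish in the interior of $\mathbb{A}$. For $(s,t)\in S$ we have $(\gamma(s),\gamma(t))\in\mathrm{Ch}(N)$. Hence $Q$ has an argument on $S$, and so on a neighborhood of $S$. This neighborhood contains a simple closed curve homotopic to the core circle $t=s+\frac12$. Therefore $Q$ has winding number $0$ along the core.

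The denominator of $Q$ has winding number $m$ along the core. The numerator has winding number $1$: this is clear if $\gamma$ is a round circle, and follows in general from the Schoenflies theorem and Lemma~\ref{lem:necessity}. Thus $m=1$.
\end{proof}

Since \eqref{eq:product} has an argument on $N$, the number $m$ in the Claim is the sum of those $n_i$ for which $w_i$ lies inside $\gamma$. Apply this to the image of a circle of radius close to $1$ under a Riemann map onto a domain of $Y$. For the domain containing $w_i$ we obtain $n_i\in\{0,1\}$. For the unbounded domain we obtain $\sum_in_i\in\{0,1\}$. So exactly one $n_i$ equals $1$ and the others vanish. The domain containing this $w_i$ is matched with $U$.
\end{proof}

Given matched domains $U,U'$, we fix base points $w\in U\cap\C$ and $w'\in U'\cap\C$, and an argument $\lambda\colon X\to\R$ of $(h(x)-w')/(x-w)$.

\begin{lem}
\label{lem:boundary}
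If $U$ and $U'$ are matched, then $h(\partial U)=\partial U'$.
\end{lem}

\begin{proof}
Let $x\in X\sm\partial U$. Then $\partial U$ separates $x$ from $w$, so $(z-x)/(z-w)$ has no argument on $\partial U$. The quotient of $(h(z)-h(x))/(h(z)-w')$ by this function has the argument $L(z,x)-\lambda(z)$ on $\partial U$. By Theorem~\ref{thm:eilenberg}(1), $h(\partial U)$ separates $h(x)$ from $w'$.

Hence the component of $\Sp^2\sm h(\partial U)$ containing $w'$ misses $Y$, and so it equals $U'$. This gives $\partial U'\subseteq h(\partial U)$. The same reasoning for $h^{-1}$ gives the reverse inclusion.
\end{proof}

\section{Matching accesses}
\label{sec:accesses}

By a \emph{path} in a domain $U$ we mean a map of an interval into $U\cap\C$ which is an end-cut at each open end of the interval. So each of its two \emph{ends} is either a point of $U$ or an access, and we say that the path \emph{joins} its ends. Its \emph{endpoints} are the corresponding points or feet.

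Let $\gamma$ be a path with initial point $a$ and terminal point $b$. For $x\in\C$ off the closure of $\gamma$, let $I_\gamma(x)$ be the total change in the argument of $x-z$ as $z$ runs along $\gamma$. Then $I_\gamma$ is an argument of $(x-b)/(x-a)$, and it is additive under concatenation of paths.

\begin{lem}
\label{lem:ends}
If two paths $\gamma_1,\gamma_2$ in $U$ have the same ends, then $I_{\gamma_1}-I_{\gamma_2}$ is constant on $\partial U\sm\{a,b\}$.
\end{lem}

\begin{proof}
Let $x,x'\in\partial U\sm\{a,b\}$. By Theorem~\ref{thm:boundary}(2), we may cut off the two paths near each end which is an access, and join them there by a path very close to the foot. This gives a loop in $U\cap\C$ whose winding numbers about $x$ and $x'$ are the values of $(I_{\gamma_1}-I_{\gamma_2})/2\pi$ at these points. They are equal because $\partial U$ is connected.
\end{proof}

Take $\varphi\colon\D\to U$ with $\varphi(0)=w$. For an access $\zeta$ with foot $a$, let $\alpha_\zeta$ be the restriction of $I_\gamma$ to $\partial U\sm\{a\}$, where $\gamma$ is a path from $w$ to $\zeta$. It is an argument of $(x-a)/(x-w)$, and is well defined up to an additive constant. We use the same notation for accesses of $U'$, with base point $w'$.

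These functions determine the cyclic order of the accesses. Given distinct points $a_1,a_2,a_3$, and real functions $\alpha_j$ defined at the two points other than $a_j$, put
\[ \sigma(\alpha_1,\alpha_2,\alpha_3)=\big[\alpha_1(a_2)-\alpha_1(a_3)\big]+\big[\alpha_2(a_3)-\alpha_2(a_1)\big]+\big[\alpha_3(a_1)-\alpha_3(a_2)\big]. \]
Direct cancellation shows:
\begin{enumerate}
\item[($\ast$)] $\sigma$ is unchanged if each $\alpha_j(x)$ is replaced by $\alpha_j(x)+M(x,a_j)-\mu(x)+c_j$, where $M$ is a symmetric function, $\mu$ is any function, and the $c_j$ are constants.
\end{enumerate}

\begin{lem}
\label{lem:order}
Let $\zeta_1,\zeta_2,\zeta_3$ be accesses of $U$ with distinct feet $a_1,a_2,a_3$. Then $\sigma(\alpha_{\zeta_1},\alpha_{\zeta_2},\alpha_{\zeta_3})$ equals $\pi$ if the $\zeta_j$ are in counterclockwise order, and $-\pi$ otherwise.
\end{lem}

\begin{proof}
Since $\sigma$ changes sign under a transposition, we may assume that the order is counterclockwise. Let $\rho_j$ be the image under $\varphi$ of the radius to $\zeta_j$, moved slightly if it passes through $\infty$. Together with their feet, the $\rho_j$ form a simple triod with vertex $w$. By the Schoenflies theorem, there is an orientation-preserving homeomorphism $G$ of $\C$ which carries $\rho_j$ onto the segment from $0$ to $e^{2\pi i(j-1)/3}$, for each $j$. Let $M$ be a twist function for $G$, given by Lemma~\ref{lem:necessity}. Then
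\[ I_{G\circ\rho_j}(G(x))=I_{\rho_j}(x)+M(x,a_j)-M(x,w). \]
By ($\ast$), it suffices to compute $\sigma$ for the three segments. For the first segment, $I$ is the principal argument of $(z-1)/z$, which equals $\pm\pi/6$ at $e^{\pm2\pi i/3}$. So the first bracket in $\sigma$ is $\pi/3$, and by rotational symmetry so are the others.
\end{proof}

Call an access of $U$ \emph{ordinary} if removing its foot from $\partial U$ leaves at most two components. By Theorems~\ref{thm:cut}(1) and \ref{thm:boundary}(3), almost every point of $\partial\D$ is an ordinary access.

\begin{prop}
\label{prop:accesses}
Let $U$ and $U'$ be matched. There is a unique orientation-preserving homeomorphism $g$ of $\partial\D$ with the following property. If $\zeta$ is an ordinary access of $U$ with foot $a$, then $g(\zeta)$ is an access of $U'$ with foot $h(a)$, and
\begin{equation}
\label{eq:transport}
\alpha_{g(\zeta)}(h(x))=\alpha_\zeta(x)+L(x,a)-\lambda(x)+\mathrm{const}\qquad\text{for all }x\in\partial U\sm\{a\}.
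\end{equation}
\end{prop}

\begin{proof}
Write $Z=\partial U$ and $Z'=\partial U'$, so that $Z'=h(Z)$ by Lemma~\ref{lem:boundary}, and write $x'$ for $h(x)$. For any access $\zeta$ of $U$ with foot $a$, define $\beta_\zeta$ on $Z'\sm\{a'\}$ by
\[ \beta_\zeta(x')=\alpha_\zeta(x)+L(x,a)-\lambda(x). \]
This is an argument of $(y-a')/(y-w')$. By Lemma~\ref{lem:accessible}, $a'$ is the foot of some access $\eta$ of $U'$. For every such $\eta$, the difference $\alpha_\eta-\beta_\zeta$ is locally constant on $Z'\sm\{a'\}$.

\medskip
\textbf{Step 1:} If $\zeta$ is ordinary, then $\eta$ can be chosen so that $\alpha_\eta-\beta_\zeta$ is constant.

This is clear if $Z\sm\{a\}$ is connected. Otherwise it has two components $E_1,E_2$. These are open in $Z$, and the sets $K_j=E_j\cup\{a\}$ are continua. Choose an access $\zeta_j$ of $U$ with foot $a_j\in E_j$, and an access $\eta_j$ of $U'$ with foot $a_j'$.

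The function $\alpha_{\eta_1}-\beta_{\zeta_1}$ is constant on the continuum $h(K_2)$, which contains $a'$ and $a_2'$. Likewise $\alpha_{\eta_2}-\beta_{\zeta_2}$ has the same value at $a'$ and $a_1'$. Using ($\ast$) and Lemma~\ref{lem:order}, we obtain
\begin{equation}
\label{eq:sigma}
\sigma(\beta_\zeta,\alpha_{\eta_1},\alpha_{\eta_2})=\sigma(\beta_\zeta,\beta_{\zeta_1},\beta_{\zeta_2})=\sigma(\alpha_\zeta,\alpha_{\zeta_1},\alpha_{\zeta_2})=\pm\pi.
\end{equation}

By Theorem~\ref{thm:cut}(2), there is a simple closed curve $J$ with $J\cap Z'=\{a'\}$ which separates $a_1'$ from $a_2'$. The connected set $U'$ accumulates at both of these points, so it meets $J$. Hence $J\sm\{a'\}\subset U'$, and the two ends of $J\sm\{a'\}$ are accesses of $U'$ with foot $a'$. They separate $\eta_1$ from $\eta_2$ in $\partial\D$. Indeed, otherwise some path in $U'\sm J$ would join $\eta_1$ to $\eta_2$, and $J$ would not separate $a_1'$ from $a_2'$.

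By Lemma~\ref{lem:order}, as $\eta$ ranges over these two accesses, $\sigma(\alpha_\eta,\alpha_{\eta_1},\alpha_{\eta_2})$ takes both values $\pm\pi$. Choose $\eta$ so that it takes the value in \eqref{eq:sigma}. Then $\alpha_\eta-\beta_\zeta$ has the same value at $a_1'$ and at $a_2'$. Since it is constant on each of $h(E_1)$ and $h(E_2)$, it is constant.

\medskip
\textbf{Step 2:} The access $\eta$ in Step 1 is unique.

Let $\eta,\tilde\eta$ be distinct accesses with foot $a'$. By Theorem~\ref{thm:boundary}(3), they are separated by two accesses whose feet differ from each other and from $a'$. By Lemma~\ref{lem:order}, $\alpha_\eta$ and $\alpha_{\tilde\eta}$ give opposite values of $\sigma$ with these two accesses. So $\alpha_\eta-\alpha_{\tilde\eta}$ is not constant.

\medskip
\textbf{Step 3:} Put $g(\zeta)=\eta$. Then $g$ extends to an orientation-preserving homeomorphism of $\partial\D$.

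The same construction for $h^{-1}$, with $-L$ and $-\lambda$, gives an inverse to $g$. So $g$ is a bijection between the ordinary accesses of $U$ and those of $U'$, two dense subsets of $\partial\D$. By ($\ast$) and Lemma~\ref{lem:order}, it preserves the cyclic order of every triple with distinct feet.

Given any three distinct ordinary accesses $\zeta_j$, choose an ordinary access $\xi_j$ in each of the three arcs between them, so that the feet of the $\xi_j$ differ from each other and from the feet of the $\zeta_j$. Then $g$ preserves the order of the $\xi_j$, and the position of each $\zeta_j$ among them. So it preserves the order of the $\zeta_j$. A bijection between dense subsets of the circle which preserves cyclic order extends uniquely to an orientation-preserving homeomorphism.
\end{proof}

The constant in \eqref{eq:transport} lies in $2\pi\Z$, since $\alpha_{g(\zeta)}$ and $\beta_\zeta$ are arguments of the same function. The correspondence of accesses does not depend on $w'$. Indeed, replacing $w'$ by $w''$ adds $I_\gamma\circ h$ to both sides of \eqref{eq:transport}, where $\gamma$ is a path from $w''$ to $w'$.

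\section{Short paths}
\label{sec:short}

A path can be replaced by a short one provided that it looks short from the distant part of the boundary.

\begin{lem}
\label{lem:straighten}
Let $V$ be a domain of a continuum, let $B=B(p,\varepsilon)$, and let $\gamma$ be a path in $V$ with both endpoints in $B(p,\varepsilon/10)$. Suppose that $|I_\gamma-\kappa|\leq2$ on $\partial V\sm B$ for some $\kappa\in2\pi\Z$. Then the ends of $\gamma$ are joined by a path in $V\cap B$.
\end{lem}

\begin{proof}
At each end of $\gamma$ which is an access, remove a terminal piece lying in $B(p,\varepsilon/10)$. This leaves a compact path $\gamma_0$ from $w_1$ to $w_2$, where $w_1,w_2\in B(p,\varepsilon/10)$. Seen from outside $B$, the disk $B(p,\varepsilon/10)$ subtends an angle less than $\frac14$. So $u=I_{\gamma_0}-\kappa$ is an argument of $(y-w_2)/(y-w_1)$ on $\partial V$, and $|u|\leq\frac52<\pi$ on $\partial V\sm B$.

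The principal argument of this function is continuous on $\Sp^2\sm B$, and it agrees with $u$ on $\partial V\sm B$. The two therefore combine into an argument on the compact set $\partial V\cup(\Sp^2\sm B)$. By Theorem~\ref{thm:eilenberg}(1), $w_1$ and $w_2$ lie in the same component of $B\sm\partial V$, and this component is contained in $V$. Join them there, and restore the terminal pieces.
\end{proof}

\begin{lem}
\label{lem:short}
For each $\varepsilon>0$ there is $\delta>0$ such that the following holds for all $p\in X$ and all matched domains $U,U'$. If ordinary accesses $\zeta_1,\zeta_2$ of $U$ are joined by a path in $U\cap B(p,\delta)$, then $g(\zeta_1),g(\zeta_2)$ are joined by a path in $U'\cap B(h(p),\varepsilon)$.
\end{lem}

\begin{proof}
Choose $\rho>0$ so that $|h(x)-h(y)|<\varepsilon/10$ whenever $|x-y|\leq\rho$. The function $L$ is uniformly continuous on the compact set of pairs at distance at least $\rho/2$. So there is $\delta<\rho/10$ such that $|L(x,a)-L(x,b)|\leq1$ whenever $|a-b|\leq2\delta$ and $|x-a|,|x-b|\geq\rho/2$.

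Let $\gamma$ be the given path from $\zeta_1$ to $\zeta_2$, with endpoints $a$ and $b$. Let $\gamma'$ be any path in $U'$ from $g(\zeta_1)$ to $g(\zeta_2)$. Subtract the instances of \eqref{eq:transport} for $\zeta_1$ and $\zeta_2$, and apply Lemma~\ref{lem:ends}. We obtain $\kappa\in2\pi\Z$ such that
\[ I_{\gamma'}(h(x))=I_\gamma(x)+L(x,b)-L(x,a)+\kappa\qquad\text{for all }x\in\partial U\sm\{a,b\}. \]
If $h(x)\notin B(h(p),\varepsilon)$, then $|x-p|>\rho$. So $|I_\gamma(x)|\leq\frac14$ and $|L(x,b)-L(x,a)|\leq1$. Since $\partial U'=h(\partial U)$ and $h(a),h(b)\in B(h(p),\varepsilon/10)$, Lemma~\ref{lem:straighten} applies to $\gamma'$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Composing an embedding with complex conjugation reverses the sign of its direction class, so the second statement follows from the first. In the first, necessity is Lemma~\ref{lem:necessity}.

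Suppose that $\omega(\Phi_1)=\omega(\Phi_2)$. Identify $X$ with $\Phi_1(X)$, and let $h=\Phi_2\circ\Phi_1^{-1}$ and $Y=h(X)$. Then $h$ has a twist function $L$. For each pair of matched domains $U,U'$, take conformal isomorphisms $\varphi\colon\D\to U$ and $\psi\colon\D\to U'$, and let $g$ be given by Proposition~\ref{prop:accesses}. Define $H\colon\Sp^2\to\Sp^2$ by
\[ H=h\ \text{ on }X,\qquad H=\psi\circ E(g)\circ\varphi^{-1}\ \text{ on }U. \]
By Theorem~\ref{thm:DE}(1), $H$ does not depend on the choice of $\varphi$ and $\psi$. By Proposition~\ref{prop:domains}, $H$ is a bijection. It is continuous and orientation-preserving off $X$. We call it the \emph{canonical extension} of $h$.

\begin{claim}
\label{claim:continuity}
For each $\varepsilon>0$ there is $r>0$ such that $H(z)\in B(h(p),\varepsilon)$ whenever $p\in X$ and $z\in B(p,r)\sm X$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:continuity}]
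We may assume that $\varepsilon<\frac12\diam Y$. Let $C,c$ be the constants of Theorem~\ref{thm:beurling}. Choose $\varepsilon_1<\varepsilon$ with $C(\varepsilon_1/\varepsilon)^{1/2}<c$. Let $\delta<\frac12\diam X$ be given by Lemma~\ref{lem:short} for $\varepsilon_1$, and choose $r<\delta$ with $C(r/\delta)^{1/2}<\frac1{10}$.

Let $z\in B(p,r)$ lie in the domain $U$. Renormalize so that $\varphi(0)=z$ and $\psi(0)=H(z)$. Then $E(g)(0)=0$, so $g$ has mean value zero by Theorem~\ref{thm:DE}(2).

Let $G$ be the set of ordinary accesses which are joined to $z$ by a path in $U\cap B(p,\delta)$. By Theorem~\ref{thm:beurling}(1), Brownian motion from $z$ hits $X$ before leaving $B(p,\delta)$ with probability greater than $\frac9{10}$. Hence $G$ is non-empty, and every closed arc containing $G$ has normalized length greater than $\frac9{10}$.

Fix $\zeta_1\in G$. We claim that $|g(\zeta_2)-g(\zeta_1)|>1$ for some $\zeta_2\in G$. If not, then $\operatorname{Re}\big(g(\zeta)/g(\zeta_1)\big)\geq\frac12$ on a closed arc containing $G$. The mean value of this real part is then at least $\frac9{20}-\frac1{10}>0$, a contradiction.

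The accesses $\zeta_1,\zeta_2$ are joined, through $z$, by a path in $U\cap B(p,\delta)$. By Lemma~\ref{lem:short}, $g(\zeta_1)$ and $g(\zeta_2)$ are joined by a path in $U'\cap B(h(p),\varepsilon_1)$. Its preimage under $\psi$ has diameter greater than $1$. By Theorem~\ref{thm:beurling}(2), Brownian motion from $H(z)$ hits this path before hitting $Y$ with probability at least $c$.

If $H(z)$ were outside $B(h(p),\varepsilon)$, then by Theorem~\ref{thm:beurling}(1) this probability would be at most $C(\varepsilon_1/\varepsilon)^{1/2}<c$. So $H(z)\in B(h(p),\varepsilon)$.
\end{proof}

By Claim~\ref{claim:continuity} and the continuity of $h$, the bijection $H$ is continuous at every point of $X$. So it is an orientation-preserving homeomorphism of $\Sp^2$. The point $H(\infty)$ lies in the unbounded domain of $Y$. Composing $H$ with a homeomorphism supported in a closed disk in that domain, we may arrange that $H(\infty)=\infty$. This completes the proof of Theorem~\ref{thm:main}. \qed

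\subsection{Continuous dependence}

\begin{prop}
\label{prop:dependence}
Let $h_k$ and $h$ be embeddings of a continuum $X\subset\C$ in $\C$, with twist functions $L_k$ and $L$. Suppose that $h_k\to h$ uniformly, and that $L_k\to L$ uniformly on compact subsets of $X^{[2]}$. Then the canonical extensions satisfy $H_k\to H$ uniformly on $\Sp^2$.
\end{prop}

\begin{proof}
It suffices to show that $H_k(z_k)\to H(z)$ whenever $z_k\to z$. The $h_k$ are equicontinuous, the $L_k$ are equicontinuous on compact sets, and $\diam h_k(X)$ is bounded below. So the numbers $\delta$ in Lemma~\ref{lem:short} and $r$ in Claim~\ref{claim:continuity} can be chosen independently of $k$. This settles the case $z\in X$.

Let $z$ lie in a domain $U$, matched with $U'$ under $h$, with base points $w,w'$. The quotient $(h_k(x)-w')/(h(x)-w')$ tends uniformly to $1$. So for large $k$, the point $w'$ lies in the domain $U_k'$ matched with $U$ under $h_k$, and we may choose the arguments $\lambda_k$ to converge uniformly to $\lambda$. Normalize the conformal maps $\psi_k$ onto $U_k'$ and $\psi$ onto $U'$ to send $0$ to $w'$ with positive derivative. Since $h_k(X)\to h(X)$ in the Hausdorff metric, Carath\'eodory's kernel theorem \cite[Chapter~1]{pommerenke} gives $\psi_k\to\psi$ uniformly on compact sets.

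By Theorem~\ref{thm:DE}(3), it remains to show that $g_k\to g$ uniformly. These maps preserve cyclic order, so it is enough to show that $g_k(\zeta)\to g(\zeta)$ for each ordinary access $\zeta$ of $U$.

Let $a$ be the foot of $\zeta$, let $\varepsilon>0$ be small, and put $B=B(h(a),\varepsilon)$. Let $\gamma$ be a path in $U'$ from $w'$ to $g(\zeta)$. Split it at a point $q$ with $|\psi^{-1}(q)-g(\zeta)|<\varepsilon$, into a compact initial part $\gamma_0$ and a terminal part lying in $B(h(a),\varepsilon/10)$. For large $k$ we have $\gamma_0\subset U_k'$. Let $\tilde\gamma_k$ be a path in $U_k'$ from $w'$ to $g_k(\zeta)$. By \eqref{eq:transport} for $h_k$ and for $h$, there is $\kappa_k\in2\pi\Z$ such that
\[ I_{\tilde\gamma_k}(h_k(x))-I_\gamma(h(x))=(L_k-L)(x,a)-(\lambda_k-\lambda)(x)+\kappa_k \]
for all $x\in\partial U\sm\{a\}$.

Consider those $x\in\partial U$ with $h_k(x)\notin B$. For large $k$ they satisfy $|h(x)-h(a)|\geq\frac9{10}\varepsilon$. So for large $k$, uniformly in such $x$, the right side is within $\frac12$ of $\kappa_k$, and $I_\gamma(h(x))$ is within $1$ of $I_{\gamma_0}(h_k(x))$. Thus Lemma~\ref{lem:straighten} applies to the path which runs backwards along $\gamma_0$ and then along $\tilde\gamma_k$. It gives a path in $U_k'\cap B$ from $q$ to $g_k(\zeta)$.

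By Theorem~\ref{thm:beurling}(1), Brownian motion from $w'$ hits this path before hitting $h_k(X)$ with probability at most $C'\sqrt\varepsilon$, where $C'$ does not depend on $k$ or $\varepsilon$. By Theorem~\ref{thm:beurling}(2), $|g_k(\zeta)-\psi_k^{-1}(q)|\leq C'\sqrt\varepsilon/c$. Since $\psi_k^{-1}(q)\to\psi^{-1}(q)$, we conclude that
\[ \limsup_k|g_k(\zeta)-g(\zeta)|\leq\varepsilon+C'\sqrt\varepsilon/c. \]
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
The function $(h_p(x)-h_p(y))/(x-y)$ on $P\times X^{[2]}$ equals $1$ when $p=p_0$. Lifting along paths in $P$ from $p_0$ gives an argument $L_p(x,y)$ of it. This is well defined because $P$ is simply connected, jointly continuous because $P$ is locally path-connected, and symmetric by construction. By Proposition~\ref{prop:dependence}, the canonical extensions $H_p$ vary continuously with $p$. For $p=p_0$ each $g$ is the identity, so $H_{p_0}$ is the identity.
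\end{proof}

\section{Discussion and questions}
\label{sec:discussion}

The corollaries below use the fact that twist functions are unique up to a constant.

\begin{lem}
\label{lem:connected}
If $K$ is a continuum, then every symmetric locally constant function $n$ on $K^{[2]}$ is constant.
\end{lem}

\begin{proof}
Fix $x\neq y$. Let $A$ consist of $x$ and the points $u\neq x$ with $n(x,u)=n(x,y)$, and let $A'$ consist of $x$ and the remaining points. Both sets are connected, because they arise by adding $x$ to the two parts of a partition of $K\sm\{x\}$ into open sets. Suppose $z\in A'\sm\{x\}$. Since $y\notin A'$, we have $n(y,z)=n(y,x)$. Since $z\notin A$, we have $n(y,z)=n(x,z)$. So $z\in A$, a contradiction. Thus $n(x,y)$ depends only on $x$, and by symmetry it is constant.
\end{proof}

Our first corollary says that, for non-separating continua, there is no global obstruction to extending an embedding.

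\begin{cor}
\label{cor:local}
Let $X\subset\C$ be a continuum with connected complement, and let $h\colon X\to\C$ be an embedding. Suppose each $p\in X$ lies in an open disk $V_p$ on which some orientation-preserving embedding agrees with $h$ on $X\cap V_p$. Then $h$ extends to an orientation-preserving homeomorphism of the plane.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:necessity}, $h$ has a twist function $L_p$ on $(X\cap V_p)^{[2]}$. Let $x\in X\cap V_p\cap V_q$. We show that the symmetric locally constant function $n=L_p-L_q$ is constant near $(x,x)$.

Take a closed disk $D\subset V_p\cap V_q$ centered at $x$ with $X\not\subseteq D$. By compactness, there is a smaller concentric open disk $W$ such that $n(s,z)=n(s,x)$ for all $s\in X\cap\partial D$ and $z\in X\cap W$. For $y\in X\cap W$, the component $K$ of $X\cap D$ containing $y$ meets $\partial D$ at some point $s_y$. If $z\in X\cap W$ and $z\neq y$, then $n(y,z)=n(s_y,z)$. This follows from the connectedness of $K$ when $z\notin K$, and from Lemma~\ref{lem:connected} when $z\in K$. So $n(y,z)=n(s_y,x)$ depends only on $y$. By symmetry, $n$ is constant on $(X\cap W)^{[2]}$.

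Now cover $X\times X$ by the sets $(X\cap V_p)^2$, together with open subsets of $X^{[2]}$ on which the difference quotient has an argument. By the above, the differences of the local arguments extend to locally constant functions across the diagonal. They form a \v{C}ech $1$-cocycle on $X\times X$ with values in $2\pi\Z$. Since $X$ is a nested intersection of closed topological disks, $\check H^1(X\times X;\Z)=0$. So the local arguments can be corrected to agree, and Theorem~\ref{thm:main} applies.
\end{proof}

By Theorem~\ref{thm:main}, the number of inequivalent embeddings of $X$ is at most the cardinality of $\check H^1(X^{[2]};\Z)$. The next corollary shows that ``uncountably many'', in results such as that of \cite{AAH}, always means ``continuum many''.

\begin{cor}
\label{cor:dichotomy}
For any continuum $X$, equivalence is a Borel relation on the Polish space of embeddings of $X$ in the plane. Hence $X$ has either countably many inequivalent embeddings, or a Cantor set of pairwise inequivalent embeddings.
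\end{cor}

\begin{proof}
Fix $(x_0,y_0)\in X^{[2]}$, and give $C(X^{[2]},\R)$ the compact-open topology, which is Polish. Consider the triples $(\Phi_1,\Phi_2,L)$ in which $L$ is a symmetric argument of $(\Phi_2(x)-\Phi_2(y))/(\Phi_1(x)-\Phi_1(y))$ with $L(x_0,y_0)\in[0,2\pi)$. They form a Borel set, on which the projection to $(\Phi_1,\Phi_2)$ is injective by Lemma~\ref{lem:connected}. By the Lusin-Souslin theorem, the relation $\omega(\Phi_1)=\omega(\Phi_2)$ is Borel. By Theorem~\ref{thm:main}, so is equivalence. The last statement is Silver's dichotomy for Borel equivalence relations (see \cite{kechris} for both results).
\end{proof}

Call a continuum $X\subset\R^2$ \emph{micro-unknotted} if for each neighborhood $\mathcal{U}$ of the identity in the homeomorphism group of the plane, with the compact-open topology, there is $\delta>0$ with the following property: every homeomorphism which moves the points of $X$ by less than $\delta$ agrees on $X$ with a member of $\mathcal{U}$. Ancel asked whether this holds for every locally connected plane continuum \cite[Problem~144]{lewis}, \cite{pearl}.

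\begin{cor}
\label{cor:ancel}
Every locally connected plane continuum is micro-unknotted.
\end{cor}

\begin{proof}
Let $G_k$ be homeomorphisms of the plane whose restrictions $h_k$ to $X$ converge uniformly to the inclusion. We first check that $h_k$ has a twist function $L_k$ for large $k$. If $X$ is an arc, this holds because the two components of $X^{[2]}$ are contractible. Otherwise $X$ contains a simple closed curve or a simple triod, so $X^{[2]}$ contains a loop along which $x-y$ has winding number $1$. For large $k$ the same is true of $h_k(x)-h_k(y)$. Then $G_k$ preserves orientation, and Lemma~\ref{lem:necessity} applies.

The space of unordered pairs of distinct points of $X$ is locally compact and locally connected, and it is connected by Lemma~\ref{lem:connected}. So each of its compact subsets lies in a compact connected subset containing a fixed base pair. On such a set, the difference quotient of $h_k$ tends uniformly to $1$. Normalizing $L_k$ at the base pair, we obtain $L_k\to0$ uniformly on compact sets. By Proposition~\ref{prop:dependence}, the canonical extensions of the $h_k$ converge to the identity of $\Sp^2$. Composing them with small homeomorphisms supported near $\infty$ makes them fix $\infty$.
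\end{proof}

Theorem~\ref{thm:main} also bears on the Plane Fixed Point Problem, though it does not resolve it. By the theorems of Cartwright and Littlewood \cite{CL} and Bell \cite{bell}, a homeomorphism of the plane has a fixed point in every invariant non-separating continuum. So if $X\subset\R^2$ is non-separating, with direction class $\omega$, then every homeomorphism $f$ of $X$ with $(f\times f)^*\omega=\pm\omega$ has a fixed point.

\medskip

The main problem left open is to describe the range of the invariant.

\begin{question}
Which classes in $\check H^1(X^{[2]};\Z)$ are direction classes of embeddings? In particular, is there a hereditarily indecomposable plane continuum for which only countably many classes occur?
\end{question}

By Theorem~\ref{thm:main} and Corollary~\ref{cor:dichotomy}, such a continuum exists if and only if the question of Lewis has a negative answer.

\medskip

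Our proof uses that the complementary domains are simply connected. Isotopies of disconnected compact sets need not extend to ambient isotopies (see \cite{HOT}), so Theorem~\ref{thm:families} does not carry over to them. We do not know whether Theorem~\ref{thm:main} does.

\begin{question}
Does Theorem~\ref{thm:main} hold for every compact subset of the plane?
\end{question}

\end{document}
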